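\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Aside}
\newtheorem{eg}[thm]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
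\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator*{\colim}{colim}

\title{Overconvergence in characteristic one over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I characterise separated, proper, and overconvergent morphisms of formal $\F_1$-schemes in terms of real cone complexes, over an arbitrary base and with no integrality or paracompactness hypothesis. This extends criteria of Macpherson. On the way, I show that overconvergence is equivalent to the valuative criterion, that it can be tested after base change to any non-zero ring, and that extension problems are solved by a single blow-up.

The same method proves Nagata's compactification theorem for $\F_1$-schemes.
\end{abstract}

\tableofcontents

\section{Introduction}

A fan defines a complete toric variety exactly when it is finite and fills its ambient real vector space. Toric varieties are the simplest of the schemes and formal schemes that can be built out of monoids alone, and so it is natural to ask:
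\begin{align}\label{question}\text{\emph{Can propriety in characteristic one always be read off from real cones?}}\end{align}
There are reasons for doubt. A general monoid is neither finitely generated nor cancellative, and most of its valuations do not take real values. Nevertheless, the answer is yes, provided one attaches a cone complex to \emph{every} point.

\subsection*{Propriety in characteristic one}

Schemes over $\F_1$ have too few closed subsets for the classical definition of propriety to be useful, and several replacements have been proposed. Corti\~nas, Haesemeyer, Walker, and Weibel \cite[\S8]{CHWW} take the valuative criterion as the definition, and for schemes of finite type compare it with propriety over a field. See \cite[\S II.1]{Ogus} and \cite{ALPT} for the parallel theory of monoschemes. Lorscheid and Ray \cite{LR} show that, for quasi-compact morphisms, the existence half of that criterion amounts to universal closedness on certain spaces of congruences.

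Macpherson \cite{Mac} asks for something that looks much stronger. A morphism $X\to S$ is \emph{overconvergent} if maps to $X$ extend along any quasi-compact open immersion $U\subseteq V$ over $S$ after a projective modification of $V$, uniquely up to further modification. It is \emph{proper} if it is also quasi-compact and quasi-separated. This builds in a strong Chow lemma, and the difficulty is to verify it. His main criteria are as follows.

\begin{thrm}[{\cite[\S\S4.8.4, 7.5]{Mac}}]Let $f:X\to S$ be a morphism of formal $\F_1$-schemes, locally of finite type.
\begin{enumerate}
\item If $S$ is locally Noetherian and $f$ is paracompact, then $f$ is overconvergent if and only if it has the unique lifting property for $\A^1\setminus0\subset\A^1$.
\item Suppose that $f$ is non-boundary, that $X$ and $S$ are quasi-integral with enough jets, and that $S$ is locally integral over a Noetherian algebra, or over one of finite type over a valuation algebra of rank one. Then $f$ is overconvergent if and only if it is paracompact and its developing map is a local homeomorphism over each cone of $S$.
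\end{enumerate}\end{thrm}

Over $\Z$, he compares his definition with the usual one by means of flattening \cite{RG}, for which he has no substitute over $\F_1$.

\subsection*{Stars}

A point $x$ of any formal $\F_1$-scheme $X$ has a residue field $K_x$, and hence a real vector space $N_x=\Hom(K_x^\times,\R)$. Each affine neighbourhood of $x$ cuts out a cone in $N_x$, and these cones glue to a complex $\Sigma_x(\R)$, the \emph{star} of $x$. For a toric variety, it is the usual star of a cone in the fan. A morphism $f:X\to S$ gives each star a relative \emph{developing map}
\[ \delta_x:\Sigma_x(\R)\longrightarrow\Sigma_{f(x)}(\R)\times_{N_{f(x)}}N_x. \]
Precise definitions are in \S\ref{STAR_DEF}.

\subsection{Summary of results}

The main theorem answers question (\ref{question}).

\begin{thrm}[\ref{STAR_THM}]Let $f:X\to S$ be any morphism of formal $\F_1$-schemes that is locally of finite type.
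\begin{enumerate}
\item $f$ is locally separated if and only if every star is quasi-separated over $S$ and every $\delta_x$ is injective.
\item $f$ is overconvergent if and only if every star is finite over $S$ and every $\delta_x$ is bijective.
\item If the affine open subsets of $S$ contain no infinite sequence of proper specialisations, then the conditions on the stars may be omitted.
\end{enumerate}\end{thrm}

In particular, a quasi-separated morphism of finite type, over any base at all, is proper if and only if all the $\delta_x$ are bijective. Part iii) covers every base allowed in Macpherson's theorem, and removes paracompactness from his local homeomorphism criterion for integral, locally Noetherian formal schemes (cor.~\ref{STAR_PUNCTURED}).

The examples of \S\ref{STAR_SHARP} show that no proper subgroup of $\R$ can replace $\R$, and that over a general base neither condition on the stars can be dropped. In fact, no \emph{set} of valuation algebras suffices to test overconvergence over all bases.

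The proof rests on a reconciliation of the various notions of propriety.

\begin{thrm}[\ref{EXT_CRITERIA}]For a morphism $f$ of formal $\F_1$-schemes, locally of finite type, the following are equivalent:
\begin{enumerate}
\item $f$ is overconvergent;
\item every extension problem on a quasi-compact, quasi-separated scheme has a unique solution on a suitable blow-up;
\item $f$ satisfies the valuative criterion;
\item the base change of $f$ to some, or to every, non-zero ring satisfies the classical valuative criterion.
\end{enumerate}\end{thrm}

For quasi-compact, quasi-separated morphisms, there is a version that does not even assume finite type (thm.~\ref{EXT_INTEGRAL}). Finally, separated morphisms have a second characterisation.

\begin{thrm}[\ref{CPT_NAGATA}]Let $S$ be a quasi-compact, quasi-separated $\F_1$-scheme. An $S$-scheme of finite type is separated if and only if it is an open subscheme of a proper $S$-scheme.\end{thrm}

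The closest earlier results concern normal toric varieties. Equivariant completions were constructed over a field by Sumihiro \cite{Sum} (see also \cite{EI}), and over a valuation ring of rank one by Soto \cite{Soto} and Friedenberg \cite{Fri}.

Two things are not done here. The compactification theorem is proved for schemes only, not for formal schemes. Also, I do not determine the exact class of bases for which the conclusion of part iii) of the main theorem holds.

\subsection{Structural features}

In place of flattening, I use the compactness of spaces of valuations, an idea that goes back to Zariski and Nagata \cite{Nag}. The composite algebras of lemma \ref{VAL_COMPOSE} are the monoid analogues of Temkin's semi-valuation rings \cite{Tem}. The passage to rank one through pairs of adjacent primes is borrowed from the theory of the arc-topology \cite{BM}. The plan of \S\ref{CPT}, which builds partial compactifications and glues them after blowing up, is Nagata's; compare \cite{Con} and \cite[app.~F]{FK}.

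The classical arguments cannot simply be transcribed. Over $\F_1$, homomorphisms of fields may fail to be injective, the diagonal of a separated morphism may fail to be affine, and closures of graphs behave badly. I therefore never form the closure of a graph, and instead write down by hand the ideals to be blown up.

\subsection{Regarding conventions}

An \emph{algebra} is a commutative monoid with zero, and a \emph{field} is a non-zero algebra whose non-zero elements are invertible. Schemes and formal schemes are over $\F_1$, as in \cite[\S2]{Mac}. I write qcqs for quasi-compact and quasi-separated, and call an affine open subset a \emph{chart}. An element is \emph{cancellable} if multiplication by it is injective.

A non-zero algebra $A$ has a unique maximal ideal $\lie m_A$. Thus a morphism out of $\Spec A$ factors through every open set containing the image of the closed point, and the charts of $\Spec A$ are the principal open sets $D(g)$. These facts are used without comment.

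A morphism $X\to S$ of formal schemes that is locally of finite type is in particular adic, so its base change to any scheme is a morphism of schemes. Valuations and stars are unaffected by base change to $S^{\mathrm{red}}$, and an extension problem on a scheme $V$ may be studied after base change to $V$. Outside of \S\S\ref{EXT_FORMAL} and \ref{STAR_FORMAL}, we may therefore argue entirely with schemes.

\section{Valuations}\label{VAL}

\subsection{Centres}

A \emph{valuation algebra} of a field $K$ is a subalgebra $R$ that contains $a$ or $a^{-1}$ for each $a\in K^\times$. Write $|a|$ for the class of $a$ in the totally ordered monoid $(K^\times/R^\times)\cup\{0\}$, so that $R=\{|a|\le1\}$. The ideals of $R$ are totally ordered. In particular, a finite union of principal open subsets of $\Spec R$ is principal.

A non-zero non-unit $t\in R$ determines two primes $\lie p_t=\bigcap_nt^nR$ and $\lie q_t=\sqrt{tR}$, with
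\begin{equation}\label{adjacent} R_{\lie p_t}=R[t^{-1}],\qquad R_{\lie q_t}=\{a\in K: |a|^n|t|<1\text{ for all }n\ge1\}. \end{equation}
There is no prime strictly between them, so $R_{\lie q_t}/\lie p_t$ has Archimedean value group.

\begin{defn}A \emph{valuation of $X/S$} is a commutative square
\[\xymatrix{\Spec K\ar[r]\ar[d] & X\ar[d]^f\\ \Spec R\ar[r]\ar@{-->}[ur] & S}\]
with $R$ a valuation algebra of $K$. A \emph{centre} is a lift $\Spec R\to X$. We say that $f$ has \emph{unicity} if every valuation has at most one centre, and satisfies the \emph{valuative criterion} if every valuation has exactly one.\end{defn}

Since $R\subseteq K$, a centre is determined by the image of the closed point, which I also call the centre. If $S$ is affine, there is a centre in a chart $W$ if and only if $W$ contains the image of $\Spec K$ and $\sh O(W)\to K$ takes values in $R$.

\begin{lemma}[Domination]\label{VAL_DOMINATE}Every subalgebra $B$ of a field $K$ lies in a valuation algebra $R$ of $K$ such that $B\to R$ is local.\end{lemma}
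\begin{proof}By Zorn's lemma, take $R$ maximal for the relation of local inclusion. Suppose $a,a^{-1}\notin R$. Then some element of $\lie m_R$ becomes invertible in $R[a]$, and so $a^{-n}\in\lie m_R$ for some $n\ge1$. Likewise $a^k\in\lie m_R$ for some $k\ge1$. Hence $1=(a^{-n})^k(a^k)^n\in\lie m_R$, which is absurd.\end{proof}

\begin{lemma}[Change of field]\label{VAL_FIELD}Let $K\to K'$ be a homomorphism of fields, $R'$ a valuation algebra of $K'$, and $R\subseteq K$ its preimage. The extensions of a morphism $\Spec K\to X$ to $\Spec R$ correspond bijectively to the extensions of $\Spec K'\to X$ to $\Spec R'$.\end{lemma}
\begin{proof}The map $R\to R'$ is local, and a homomorphism $\sh O(W)\to K$ takes values in $R$ if and only if its composite with $K\to K'$ takes values in $R'$.\end{proof}

This bijection is natural in $X$, so it also applies to centres over $S$.

\begin{lemma}[Composition]\label{VAL_COMPOSE}Let $B$ be a non-zero algebra with residue field $\kappa$, let $\bar R$ be a valuation algebra of $\kappa$, and put $Q=B\times_\kappa\bar R=\lie m_B\cup\bar R$. A morphism $\Spec Q\to X$ is the same as a pair of morphisms from $\Spec B$ and $\Spec\bar R$ that agree on $\Spec\kappa$.\end{lemma}
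\begin{proof}Given a pair, let $W$ be a chart containing the image of the closed point of $\Spec\bar R$. It contains the image of $\Spec\kappa$, and hence that of $\Spec B$. We obtain $\sh O(W)\to Q$. Since $Q\to\bar R$ is local, any morphism inducing the pair factors through $W$, and so equals this one.\end{proof}

\begin{lemma}[Lifting locus]\label{VAL_LOCUS}Let $S$ be affine, and let $X/S$ be locally of finite type with unicity. Let $R$ be a valuation of $X/S$, with generic point $x\in X$, and let $\Omega$ be the set of primes $\lie p$ such that $R_{\lie p}$ has a centre. Then $\Omega$ is open, and the centres define a morphism $g:\Omega\to X$. For each chart $W\ni x$ we have $g^{-1}W=D(t_W)$, where $t_W$ is either $1$ or the inverse of the image in $K$ of a function on $W$.\end{lemma}
\begin{proof}Choose finitely many generators of $\sh O(W)$ over $\sh O(S)$. Let $c\in K$ have the largest value among $1$ and their images, and put $t_W=c^{-1}$. Then $\sh O(W)$ maps into $R_{\lie p}$ if and only if $t_W\notin\lie p$. By unicity, the resulting morphisms $D(t_W)\to W$ agree on overlaps.\end{proof}

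\subsection{Cartier open subsets}

Call an open subset $U\subseteq V$ \emph{Cartier} if $V$ is covered by charts in which $U=D(t)$ with $t$ cancellable. Every chart then has this form.

\begin{lemma}[Density]\label{VAL_DENSE}Let $t$ be a cancellable element of a non-zero algebra $A$. There is a local homomorphism from $A$ to a valuation algebra in which $t\neq0$. Consequently, if $U\subseteq V$ is Cartier, every point of $V$ is the centre of a valuation whose generic point lies in $U$.\end{lemma}
\begin{proof}In the ring $A\otimes_{\F_1}\Q$, with basis $A\setminus0$, the element $t$ is a non-zero-divisor. It therefore lies in no minimal prime. Let $\lie n$ be the kernel of the ring homomorphism to $\Q$ that sends $A^\times$ to $1$ and $\lie m_A$ to $0$, and let $\lie q\subseteq\lie n$ be a minimal prime. Choose a valuation ring dominating $(A\otimes\Q)_{\lie n}/\lie q$, and take its multiplicative monoid. For the last assertion, apply this to the stalks of $V$.\end{proof}

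\begin{lemma}[Rigidity]\label{VAL_RIGID}Suppose that $X/S$ has unicity and that $U\subseteq V$ is Cartier. Two $S$-morphisms $V\to X$ that agree on $U$ are equal.\end{lemma}
\begin{proof}By lemma \ref{VAL_DENSE} and unicity, they agree on points. Locally, both are therefore given by homomorphisms $\sh O(W)\to A$, which agree after the injection $A\to A[t^{-1}]$.\end{proof}

\begin{lemma}\label{VAL_REFINED}Let $Y$ be an $S$-scheme and $U\subseteq Y$ a Cartier open subset. If every valuation of $U/S$ has at most one (resp.\ exactly one) centre on $Y$, then so does every valuation of $Y/S$.\end{lemma}
\begin{proof}By lemma \ref{VAL_FIELD}, it is enough to treat a valuation algebra $\bar R$ of a residue field $K_y$. We may assume that $S$ is affine, that $y\notin U$, and that $\bar R\ne K_y$. Put $B=\sh O_{Y,y}$ and $Q=\lie m_B\cup\bar R$. The local equation $t$ of $Y\setminus U$ is a cancellable element of $Q$, so lemma \ref{VAL_DENSE} gives a local homomorphism $Q\to R$ with $|t|\neq0$.

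Every element of $\lie m_B$, including $t$, is divisible in $Q$ by every $r\in\bar R\setminus0$. These $r$ therefore remain non-zero in $R$, and by inverting them we get $B\to R'$, with $R'$ a localisation of $R$. Choose $0\neq s\in\lie m_{\bar R}$. For $m\in\lie m_B$ and any such $r$, we have $|m|\le|rs|<|r|$, so $B\to R'$ is local. Thus $R$ is a valuation of $U/S$, and $R'$ is centred at $y$.

By lemma \ref{VAL_COMPOSE}, a centre of $\bar R$ gives a morphism $\Spec Q\to Y$, and hence a centre of $R$ at the same point. This proves unicity. If $R$ has a centre in a chart $W$, then unicity for $R'$ shows that $y\in W$. An element of $B\setminus Q$ has inverse in $\lie m_Q$, and so has value greater than $1$. It follows that $\sh O(W)\to B$ takes values in $Q$, and $\bar R$ has a centre in $W$.\end{proof}

\subsection{Compactness}

For a homomorphism $A\to C$, let $\Val(C/A)$ be the set of pairs consisting of a point $x\in\Spec C$ and a valuation algebra of $K_x$ containing the image of $A$. Such a pair is the same as a total preorder $|a|\le|b|$ on $C$ satisfying the following conditions: it is compatible with multiplication; elements of non-zero value can be cancelled; $0$ is a least element; $|0|<|1|$; and $|A|\le1$.

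Each instance of these axioms involves finitely many elements. Hence $\Val(C/A)$ is a closed subset of $\{0,1\}^{C\times C}$. With the induced topology it is compact, and each condition $|a|\le|b|$ defines an open and closed subset.

\begin{lemma}\label{VAL_OPEN}Let $X$ be locally of finite type over $A$, and $\varphi:\Spec C\to X$ an $A$-morphism. The valuations in $\Val(C/A)$ that have a centre on $X$ form an open set. If $X$ is qcqs, this set is also closed.\end{lemma}
\begin{proof}Take a chart $W$ and a principal open set $D(g)\subseteq\varphi^{-1}W$, and write the pullbacks of finitely many generators of $\sh O(W)$ as $a_j/g^n$. The set in question is the union, over all $(W,g)$, of the open and closed sets $\{|g|\ne0,\ |a_j|\le|g^n|\text{ for all }j\}$. If $X$ is qcqs, finitely many pairs $(W,g)$ suffice.\end{proof}

\section{Extension problems}\label{EXT}

\begin{defns}[{\cite[\S\S4.2, 4.4]{Mac}}]An \emph{extension problem} for $f:X\to S$ consists of a scheme $V$ over $S$, a quasi-compact open immersion $U\subseteq V$, and an $S$-morphism $\varphi:U\to X$. A \emph{solution} is a projective morphism $\tilde V\to V$ with a section over $U$, together with an $S$-morphism $\tilde V\to X$ extending $\varphi$.

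The morphism $f$ is \emph{overconvergent} if it is locally of finite type and, locally on $V$, every extension problem has a solution and any two solutions agree on a third that dominates both. It is \emph{proper} if it is also qcqs. It is \emph{locally separated} if its diagonal is overconvergent, and \emph{separated} if it is also quasi-separated.\end{defns}

Macpherson also allows $V$ to be a formal scheme, and shows that this leads to the same notion \cite[\S4.5]{Mac}. I solve formal extension problems directly in \S\ref{EXT_FORMAL}.

Here \emph{projective} means finite over a projective bundle. Such morphisms satisfy the valuative criterion. For $\mathbb P^n$, one divides by the largest co-ordinate. For a finite morphism, one notes that a subalgebra of $K$ that is a finite $R$-module has an element of largest value, and so equals $R$. By passing to the limit, integral morphisms satisfy the criterion too.

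\subsection{Blowing up}

Let $J$ be a quasi-coherent ideal of finite type on $V$. The blow-up $V_J\to V$ is projective, and is final among $V$-schemes on which $J$ is locally generated by a cancellable element \cite[\S3.4]{Mac}. Over a chart $\Spec A$, it is covered by the spectra of the subalgebras $A[J/h]\subseteq A[h^{-1}]$, with $h$ running over generators of $J$. There is a natural morphism $V_{JJ'}\to V_J$.

Call $J$ \emph{$U$-admissible} if it is the unit ideal on $U$. In this case $U$ is an open subset of $V_J$. It is Cartier there if it was Cartier in $V$, or if the vanishing locus of $J$ is the whole of $V\setminus U$.

\begin{lemma}\label{EXT_IDEALS}Let $V$ be qcqs, and let $U,V'\subseteq V$ be quasi-compact open subsets. Every $(U\cap V')$-admissible ideal on $V'$ extends to a $U$-admissible ideal on $V$. There is a $U$-admissible ideal $J_0$ whose vanishing locus is $V\setminus U$.\end{lemma}
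\begin{proof}We first show that if $\lie a$ is a quasi-coherent ideal on $V$, then any finite type ideal $J\subseteq\lie a|_{V'}$ extends to a finite type subideal of $\lie a$. By induction, assume that $V=V'\cup\Spec A$. The overlap is a finite union of sets $D(g_i)$, and on each of them $J$ is generated by finitely many elements of $A$. After multiplying these by a high power of $g_i$, they lie in $\lie a$ and restrict to sections of $J$ on every $D(g_j)$. Together they generate the required extension.

For the first assertion, extend by the unit ideal to $V'\cup U$, and then to $V$. For the second, let $\lie a$ be the radical ideal of $V\setminus U$. On each member of a finite atlas, choose finitely many functions whose common vanishing locus is the complement of $U$. Extend the ideals they generate inside $\lie a$, and take the union.\end{proof}

\subsection{The extension theorem}

Given an extension problem, call a valuation of $U/V$ \emph{liftable} if the valuation of $X/S$ that it induces has a centre.

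\begin{thm}\label{EXT_THM}Let $f:X\to S$ be locally of finite type with unicity, and let $(U\subseteq V,\varphi)$ be an extension problem with $V$ qcqs. Suppose either that every valuation of $U/V$ is liftable, or that $f$ is qcqs.

Then there are a $U$-admissible ideal $J$ with $U$ Cartier in $V_J$, a quasi-compact open set $U\subseteq V'\subseteq V_J$, and an extension $V'\to X$ of $\varphi$, such that a valuation is liftable if and only if its centre on $V_J$ lies in $V'$. In the first case, $V'=V_J$.\end{thm}
\begin{proof}By base change, assume that $S=V$. Fix a finite atlas of $V$. In each of its charts $\Spec A$, write $U=D(t_1)\cup\dots\cup D(t_r)$, and let $T_A\subseteq\Val(A/A)$ be the set of liftable valuations with some $|t_i|\neq0$. Under either hypothesis $T_A$ is compact; under the second, this is lemma \ref{VAL_OPEN}.

\paragraph{Step I} Let $R\in T_A$ have its centre in a chart $W=\Spec B$ over $A$, and let $t$ be one of the $t_i$ of largest value. The localisation $R[t^{-1}]$ has a centre $u\in D(t)$, and by unicity $\varphi(u)\in W$. Choose $g\in A$ with
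\[ u\in D(gt)\subseteq\varphi^{-1}W. \]
Write the images in $A[(gt)^{-1}]$ of finitely many generators of $B$ as $a_j/h$, where $a_j\in A$ and $h$ is a positive power of $gt$. Then $|a_j|\le|h|$. Since $h$ is a unit of $R[t^{-1}]$, there is $L\geq1$ with $|t|^L\le|h|$. Put
\[ J_R=(h,\ a_j,\ t_1^L,\dots,t_r^L),\qquad V_R=\Spec A[J_R/h]. \]
The ideal $J_R$ is admissible. On $V_R$, the function $h$ divides every $t_i^L$, and so $U\cap V_R=D(h)$. The homomorphism $B\to A[h^{-1}]$ takes values in $A[J_R/h]$. Thus $\varphi$ extends over $V_R$.

\paragraph{Step II} The valuations with centre in $V_R$ form the open set on which $|h|\ne0$ and $|a_j|,|t_i^L|\le|h|$. It contains $R$. By compactness, finitely many such sets cover all the $T_A$. Extend the corresponding ideals $J_R$ to $V$ by lemma \ref{EXT_IDEALS}, and let $J$ be their product with $J_0$. Let $V'\subseteq V_J$ be the union of the preimages of these $V_R$.

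Since $U$ is Cartier in $V_J$, the local extensions glue by lemma \ref{VAL_RIGID}. Every liftable valuation has its centre in $V'$, and the converse is clear. Trivial valuations are liftable, so $U\subseteq V'$. If all valuations are liftable, then $V'=V_J$ by lemma \ref{VAL_DENSE}.\end{proof}

\subsection{Criteria for overconvergence}

Let $\xi:\Spec K\to X$ be a field-valued point. Its \emph{embedded closure} $X_\xi\to X$ is the affine embedding given, over each chart $W$ containing the image of $\xi$, by the image of $\sh O(W)$ in $K$. By lemma \ref{VAL_DOMINATE}, the points of $X_\xi$ are exactly the centres on $X$ of valuation algebras of $K$.

\begin{thm}\label{EXT_CRITERIA}Let $f:X\to S$ be a morphism of formal schemes, locally of finite type. The following are equivalent:
\begin{enumerate}
\item $f$ is overconvergent;
\item for every extension problem with $V$ qcqs, there is a $U$-admissible ideal $J$, with $U$ Cartier in $V_J$, such that $\varphi$ extends uniquely to $V_J$;
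\item $f$ satisfies the valuative criterion;
\item for some, or for every, non-zero ring $k$, the base change $f_k$ satisfies both the existence and the uniqueness part of the classical valuative criterion;
\item $f$ has unicity and, after any base change, $X_\xi\to S_{f\xi}$ is surjective for every field-valued point $\xi$.
\end{enumerate}\end{thm}
\begin{proof}That iii) implies ii) is theorem \ref{EXT_THM}, together with lemma \ref{VAL_RIGID}. This also provides the solutions required for i). Given two solutions $\tilde V_1,\tilde V_2$ over an affine $V$, apply the same implication to the projective morphisms $\tilde V_i\to V$, and multiply the two ideals. We obtain a blow-up that dominates both, and on it the two maps to $X$ agree by lemma \ref{VAL_RIGID}. Thus iii) implies i).

Suppose i) or ii), and let $R\subseteq K$ be a valuation of $X/S$. Adjoin a variable $t$. The valuation algebra $R\cup tK[t]$ of $K[t^{\pm1}]$ meets $K$ in $R$, and inverting $t$ in it yields the whole field. By lemma \ref{VAL_FIELD}, we may therefore assume that $U=\Spec K$ is a principal open subset of $V=\Spec R$. The section over $U$ of any projective $\tilde V\to V$ extends to $V$. Hence a solution gives a centre, and two centres that agree on some such $\tilde V$ are equal. This proves iii).

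If $O$ is a local ring over $k$, the $O$-points of $X_k$ are the points of $X$ with values in the multiplicative monoid of $O$. Indeed, this holds for charts, and either kind of point factors through every chart containing the image of the closed point. So iii) implies iv) for every $k$. Conversely, suppose iv) for one $k$, and let $R\subseteq K$ have value group $\Gamma$. Let $L$ be the ring of Hahn series with exponents in $\Gamma$ and coefficients in some residue field of $k$. Then $R$ is the preimage of the valuation ring of $L$ under $K\to\Gamma\cup\{0\}\to L$, and lemma \ref{VAL_FIELD} gives iii).

Condition iii) is stable under base change, and implies v) by our description of the points of an embedded closure. Conversely, given a valuation $R\subseteq K$, change base to $\Spec R$, which is the embedded closure of its generic point. By v), some stalk of $X_\xi$ is a subalgebra of $K$ into which $R$ maps locally. Such a subalgebra equals $R$, and so provides a centre.\end{proof}

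\begin{cor}\label{EXT_PROPER}A morphism locally of finite type is locally separated if and only if it has unicity. A morphism $f$ of finite type is proper if and only if $f_k$ is proper for some, or for every, non-zero ring $k$.\end{cor}
\begin{proof}The diagonal is locally of finite type, and satisfies the valuative criterion exactly when $f$ has unicity. The projection $X_k\to X$ is continuous and surjective, and the preimage of a chart is affine. Hence $f$ is quasi-separated if and only if $f_k$ is. Now apply the theorem and the classical valuative criterion for quasi-separated morphisms of finite type.\end{proof}

\begin{remark}By \cite{LR}, a quasi-compact morphism of schemes is universally closed on congruence spaces if and only if every valuation has a centre. So propriety in Macpherson's sense is equivalent to being separated, of finite type, and universally closed in the sense of Lorscheid and Ray. Condition v) likewise removes the Noetherian hypothesis from the criterion of \cite[\S4.8.5]{Mac}: every separated, universally grounded morphism of finite type is proper.\end{remark}

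\subsection{Formal test spaces}\label{EXT_FORMAL}

Let $V=\Spf A$, with finitely generated ideal of definition $I$. Let $U\subseteq V$ be the trace of an open set $U^\flat=D(t_1)\cup\dots\cup D(t_r)$ of $\Spec A$, and write $U_n\subseteq V_n=\Spec A/I^n$ for the reductions.

Suppose that $Y$ is a $U^\flat$-admissible blow-up of $\Spec A$ in which $U^\flat$ is Cartier. Let $Y_n\subseteq Y$ be the embedded closure of $U_n$. In a chart $\Spec C$ where $U^\flat=D(t)$, it is the spectrum of the image of $C$ in $C[t^{-1}]/I^n$. All the $Y_n$ have the same points, and $U_n$ is Cartier in $Y_n$. The ind-scheme $\colim_nY_n$ is the formally embedded closure of $U$ in the formal completion of $Y$, in the sense of \cite[\S3.1]{Mac}.

\begin{prop}Let $X\to S$ be overconvergent, let $V\to S$ be a morphism, and let $\varphi:U\to X$ be an $S$-morphism. For a suitable $Y$, $\varphi$ extends uniquely to $\colim_nY_n$.\end{prop}
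\begin{proof}Assume that $S$ is affine. Apply theorem \ref{EXT_CRITERIA} to $U_1\subseteq V_1$. Lift the resulting ideal to a finitely generated ideal of $A$ containing powers of the $t_i$, and multiply it by $(t_1,\dots,t_r)$. This gives an ideal $J$, with blow-up $Y$, such that $\varphi|_{U_1}$ extends to $Y_1$.

Cover $Y_1$ by finitely many charts $\Spec C$ of $Y$, with $JC=tC$, such that $Y_1\cap\Spec C$ maps into a chart $\Spf B$ of $X$. The completion of $C[t^{-1}]$ is its quotient by $\bigcap_nI^nC[t^{-1}]$. Each of finitely many topological generators $b$ of $B$ is therefore represented by an element of $C[t^{-1}]$ which, modulo $I$, comes from $C$. A quotient by an ideal is injective away from that ideal, so $b$ lies in $C$ or in $IC[t^{-1}]$. Either way, $b\in C[I/t^L]$ for an $L$ independent of $b$ and of the chart.

Let $Y'$ be the blow-up along $J\cdot(I\cup J^L)$. A chart of $Y'$ on which an element of $I$ divides $t^L$ does not meet $U_n$. Hence $Y_n'$ is covered by the charts $\Spec C[I/t^L]$, and on its intersection with each of them $\varphi|_{U_n}$ extends. By lemma \ref{VAL_RIGID}, these extensions are unique, glue, and are compatible as $n$ varies.\end{proof}

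\subsection{Beyond finite type}

Macpherson also considers solutions $\tilde V\to V$ that are \emph{integral} over a projective bundle. With these, finite type can be traded for quasi-compactness.

\begin{thm}\label{EXT_INTEGRAL}Let $f$ be a qcqs adic morphism of formal schemes. Then $f$ satisfies the valuative criterion if and only if every extension problem locally has an integral/projective solution, unique up to refinement.\end{thm}
\begin{proof}The implication i)$\Rightarrow$iii) of theorem \ref{EXT_CRITERIA} made no use of finite type, so only the converse needs proof.

First, suppose that $h\in A'$ is cancellable and that $b\in A'[h^{-1}]$ has $|b|\le1$ throughout $\Val(A'[h^{-1}]/A')$. I claim that $b$ is integral over $A'$. Let $A''$ be the subalgebra of $A'[h^{-1},b^{-1}]$ generated by $A'$ and $b^{-1}$. If $b^{-1}$ were not a unit of $A''$, then lemma \ref{VAL_DENSE}, applied to $hb^{-1}$, would give a valuation with $|b|>1$. So it is a unit, and this yields an equation $b^n=ab^m$ with $a\in A'$ and $m<n$.

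Now follow the proof of theorem \ref{EXT_THM}. In $\Val(A[(gt)^{-1}]/A)$, the valuations centred in $W=\Spec B$ form the set $\bigcap_{b\in B}\{|b|\le1\}$. Its complement is the union, over finitely many charts $W'$, of the sets of valuations centred in $W'\setminus W$. Each of these is closed. Indeed, it is defined by asking that the generic point lie in the quasi-compact open set $\varphi^{-1}W'$, that $|\sh O(W')|\le1$, and that $|e|<1$ for each $e\in\sh O(W')$ with $D(e)\subseteq W$.

By compactness, finitely many of the inequalities $|b|\le1$ imply all the others. Use these $b$ in place of generators of $B$ in step I. By the claim, $B$ maps into the integral closure of $A[J_R/h]$ in $A[h^{-1}]$. As in step II, $\varphi$ then extends to the relative normalisation of $V_J$ in $U$ \cite[\S3.2]{Mac}, in which $U$ is still Cartier. Uniqueness up to refinement follows as in theorem \ref{EXT_CRITERIA}, since integral/projective morphisms are qcqs and satisfy the valuative criterion.\end{proof}

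\begin{eg}One cannot drop both finiteness conditions. Glue the spectra of all the valuation algebras of $\F_1[x^{\pm1},y^{\pm1}]$ along their common localisations. The resulting scheme $X$ is quasi-separated and satisfies the valuative criterion over $\F_1$, but has infinitely many closed points. Solutions to the extension problem $\mathbb G_m^2\subset\mathbb P^2$ would give a surjection onto $X$ from a quasi-compact scheme, so they cannot exist.\end{eg}

\section{From morphisms to stars}\label{STAR}

\subsection{Real jets}\label{STAR_DEF}

The multiplicative monoid $[0,1]$ is a valuation algebra of the field $[0,\infty)$. Write $\Delta$ for its spectrum, and call a morphism $\Delta\to X$ a \emph{real jet}.

For $x\in X$, put $N_x=\Hom(K_x^\times,\R)$. By exponentiation, its elements are the homomorphisms $K_x\to[0,\infty)$. Those that extend to a jet in a chart $W\ni x$ form the cone
\[ \sigma_{x,W}=\{n\in N_x: n(b)\le0\text{ for every }b\in\sh O(W)\text{ that is non-zero in }K_x\}. \]

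\begin{defn}The \emph{star} $\Sigma_x(\R)$ is the set of real jets with generic point $x$. It is glued from the cones $\sigma_{x,W}$ along faces, and is the set of real points of the cone complex \cite[\S6]{Mac} of the embedded closure $X_x$ of $\Spec K_x\to X$.

Given $f:X\to S$, the star is \emph{quasi-separated}, resp.\ \emph{finite}, over $S$ if $X_x\to S$ is quasi-separated, resp.\ qcqs. Its \emph{developing map} is the natural map
\[ \delta_x:\Sigma_x(\R)\to\Sigma_{f(x)}(\R)\times_{N_{f(x)}}N_x. \]\end{defn}

Thus all the $\delta_x$ are injective, resp.\ bijective, if and only if every valuation of $X/S$ with $R=[0,1]$ has at most one, resp.\ exactly one, centre.

\begin{lemma}[One step]\label{STAR_STEP}Let $R$ be a valuation algebra over $S$, and $t\in R$ a non-zero non-unit. If all the $\delta_x$ are injective (resp.\ surjective), then an $S$-morphism $\Spec R[t^{-1}]\to X$ has at most (resp.\ at least) one extension over $S$ to $\Spec R_{\lie q_t}$.\end{lemma}
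\begin{proof}Let $\kappa$ be the residue field of $R[t^{-1}]$, and put $\bar R=R_{\lie q_t}/\lie p_t$. Then $R_{\lie q_t}=R[t^{-1}]\times_\kappa\bar R$, so by lemma \ref{VAL_COMPOSE} the extensions are the centres of $\bar R$. Its value group is Archimedean, and so embeds in $\R_{>0}$ by H\"older's theorem. Hence $\bar R$ is the preimage of $[0,1]$ under a homomorphism $\kappa\to[0,\infty)$. Apply lemma \ref{VAL_FIELD}.\end{proof}

\begin{lemma}[Chains]\label{STAR_CHAIN}Let $S$ be affine with no infinite sequence of proper specialisations, and let $X/S$ be locally of finite type. Let $R\subseteq K$ be a valuation algebra over $S$, and $g:\Omega\to X$ an $S$-morphism from a non-empty open subset of $\Spec R$. Then the chain $g(\Omega)$ has a most special point.\end{lemma}
\begin{proof}If not, there are primes $\lie p_0\subset\lie p_1\subset\cdots$ in $\Omega$ with distinct images $x_n$. After discarding finitely many, we may assume that all the $x_n$ lie over the same $s\in S$. Let $G_n$ and $G$ be the images of $\sh O_{X,x_n}^\times$ and $\sh O_{S,s}^\times$ in $K^\times$. Then $G\subseteq G_{n+1}\subseteq G_n$, and $G_0/G$ is finitely generated because $X/S$ is locally of finite type.

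Some non-unit of $\sh O_{X,x_{n+1}}$ becomes a unit at $x_n$. Its image lies in $G_n$ and in the maximal ideal of $R_{\lie p_{n+1}}$, whereas $G_{n+1}\subseteq R_{\lie p_{n+1}}^\times$. It therefore has infinite order in $G_n/G_{n+1}$. The ranks of the groups $G_n/G$ decrease strictly, which is impossible.\end{proof}

\subsection{Criteria for separation and overconvergence}

\begin{thm}\label{STAR_THM}Let $f:X\to S$ be a morphism of formal schemes, locally of finite type.
\begin{enumerate}
\item $f$ is locally separated if and only if, for all $x\in X$, the star of $x$ is quasi-separated over $S$ and $\delta_x$ is injective.
\item $f$ is overconvergent if and only if, for all $x\in X$, the star of $x$ is finite over $S$ and $\delta_x$ is bijective.
\item If the charts of $S$ contain no infinite sequence of proper specialisations, then both statements remain true with the conditions on the stars omitted.
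\end{enumerate}\end{thm}
\begin{proof}We may assume that $S=\Spec A$. By theorem \ref{EXT_CRITERIA} and corollary \ref{EXT_PROPER}, the two properties to be characterised are unicity and the valuative criterion. The conditions on $\delta_x$ are therefore necessary.

\paragraph{Necessity of the conditions on stars} Suppose that $f$ has unicity, and let $W,W'$ be charts containing $x$. Let $C\subseteq K_x$ be generated by the images of $\sh O(W)$ and $\sh O(W')$. A valuation algebra of $K_x$ contains $C$ if and only if it has centres in both charts, and these centres must then coincide. By lemma \ref{VAL_DOMINATE}, $X_x\cap W\cap W'$ is the image of $\Spec C\to W$, and so is quasi-compact. Thus $X_x$ is quasi-separated.

Suppose further that every valuation has a centre. By lemma \ref{VAL_OPEN} and the compactness of $\Val(K_x/A)$, finitely many charts contain the centres of all its elements. These charts cover $X_x$, so the star is finite.

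\paragraph{Sufficiency in i)} Let $g,g':\Spec R\to X$ be two centres of a valuation with generic point $x$. Their images lie in $X_x$, and in charts $W_1$ and $W_2$ respectively. Let $\Omega$ be the set of primes at which they agree. It is the union of the sets $g^{-1}W\cap g'^{-1}W$ over all charts $W\subseteq W_1\cap W_2$. Each of these sets is a principal open subset of $\Spec R$, on which $g$ and $g'$ agree as morphisms.

Finitely many such $W$ cover $g(\Omega)$. If the star is quasi-separated, this is because $X_x\cap W_1\cap W_2$ is quasi-compact. In the situation of iii), it follows from lemma \ref{STAR_CHAIN}. Hence $\Omega=D(t)$ for some $t\neq0$. If $t$ were not a unit, lemma \ref{STAR_STEP} would give $\lie q_t\in\Omega$, contradicting $t\in\lie q_t$. So $g=g'$.

\paragraph{Sufficiency in ii)} We now know that $f$ has unicity. Given a valuation with generic point $x$, let $g:\Omega\to X$ be as in lemma \ref{VAL_LOCUS}. Its image lies in $X_x$, and is covered by finitely many charts, either because the star is finite or by lemma \ref{STAR_CHAIN}. So once again $\Omega=D(t)$ with $t\ne0$. Lemma \ref{STAR_STEP} forces $t$ to be a unit, and the valuation has a centre.\end{proof}

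Since $X_x\to X$ is affine, we obtain:

\begin{cor}Over any base, a quasi-separated morphism of finite type is proper if and only if it has the unique lifting property for the inclusion of the generic point of $\Delta$.\end{cor}

\subsection{Punctured cone complexes}\label{STAR_FORMAL}

In the setting of Macpherson's cone complexes, the stars are the transverse structures along the cones. This gives a form of his criterion in which paracompactness plays no part.

\begin{cor}\label{STAR_PUNCTURED}Let $f:X\to S$ be a non-boundary morphism, locally of finite type, between integral, locally Noetherian formal schemes. Then $f$ is overconvergent if and only if, for each punctured cone $\sigma$ of $\Sigma_S$, the locally defined developing map
\[ f^{-1}\sigma(\R)\to\sigma(\R)\times_{N_S(\R)}N_X(\R) \]
is a local homeomorphism.\end{cor}
\begin{proof}By \cite[\S7]{Mac}, $\Sigma_X(\R)$ is the disjoint union of the relative interiors of polyhedral cones $\tau_x$, indexed by $x\in X$. Here $\tau_x$ is the polar of $\sh O_{X,x}$ in $M_x=\Hom(\Frac(\sh O_{X,x})^\times,\R)$. The cones with $\tau_x$ as a face are the $\tau_y$ with $y\in X_x$. Their interiors form an open set, on which the developing map takes values in $M_x$.

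Restriction $\pi:M_x\to N_x$ is the quotient by the span of $\tau_x$, and the cones of $\Sigma_x(\R)$ are the $\pi(\tau_y)$. Near an interior point $p$ of $\tau_x$, each $\tau_y$ coincides with $\pi^{-1}\pi(\tau_y)$. The same statements hold on $S$, and $f$ maps the interior of $\tau_y$ into that of $\tau_{f(y)}$.

Fix $\sigma\ni f(p)$. For $w\in M_x$, the vector $\pi(w)$ lies over the corresponding cone of $\Sigma_{f(x)}(\R)$ if and only if $p+\epsilon w$ lies over $\sigma$ for small $\epsilon>0$. Its preimages under $\delta_x$ then correspond to the cones $\tau_y$ over $\sigma$ that contain $p+\epsilon w$ in their interior for all small $\epsilon$.

Suppose that the developing map is a local homeomorphism. Injectivity near $p$ allows at most one such cone. Openness puts some $p+\epsilon w$ in some $\tau_y$ over $\sigma$, so that $\pi(w)\in\pi(\tau_y)$ and there is at least one preimage. Thus every $\delta_x$ is bijective, and theorem \ref{STAR_THM} iii) applies.

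Conversely, if $f$ is overconvergent, then only finitely many $\tau_y$ lie over $\sigma$. The developing map is therefore closed on their union. Near $p$ it is the pullback along $\pi$ of the bijection $\delta_x$, and so it is a homeomorphism there.\end{proof}

\subsection{Sharpness}\label{STAR_SHARP}

\begin{eg}[All real numbers are needed]Let $S=\Delta$, and let $X$ be its generic point, a principal open subset. The inclusion is not proper. However, if $H\subsetneq\R$ is a subgroup, then every order-preserving homomorphism $\R\to H$ is zero, being multiplication by a scalar. So every valuation of $X/S$ with value group $H$ has a unique centre.

Irrational points matter even over $\F_1$. Take an infinite rational fan in $\R^2$ whose cones accumulate from both sides on an irrational ray and cover everything else. All its developing maps are bijective on rational points, but the associated scheme is not overconvergent.\end{eg}

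\begin{eg}[The conditions on stars are needed]Let $\lambda$ be an infinite cardinal. Let $R$ be the valuation algebra whose non-zero elements are the Laurent monomials of value at most $1$ in variables $t_\alpha$, $\alpha<\lambda$, ordered lexicographically so that $|t_\alpha|<|t_\beta|^n<1$ for all $\alpha<\beta$ and $n\ge1$. Put $S=\Spec R$, and let $X=\bigcup_\alpha D(t_\alpha)$ be the complement of the closed point.

The open immersion $X\to S$ is not overconvergent, since $R$ has no centre. Any valuation without a centre is given by a local homomorphism $R\to R'$ in which some $t_\alpha$ is non-zero. The $t_\beta$ with $\beta>\alpha$ then have pairwise distinct Archimedean classes, so $R'$ has at least $\lambda$ primes. Thus all the $\delta_x$ are bijective. By varying $\lambda$, we see that no set of valuation algebras can test overconvergence over all bases.

Glueing two copies of $S$ along $X$ gives an $S$-scheme of finite type whose developing maps are all bijective, but which is not locally separated.\end{eg}

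\begin{eg}[Paracompactness is not necessary]Glue infinitely many copies of $\Spec\F_1[e]/(e^2=e)$ along the open point $D(e)$. All the residue fields are $\F_1$, and every $X_x$ is a point, so the resulting scheme is overconvergent over $\F_1$. It has no locally finite atlas.\end{eg}

\section{Compactification}\label{CPT}

In this section, $S$ is a qcqs scheme and $X$ is a separated $S$-scheme of finite type. A \emph{partial compactification} of $X$ is a separated $S$-scheme of finite type containing $X$ as a Cartier open subset. By corollary \ref{EXT_PROPER}, separatedness here means quasi-separatedness together with unicity.

\subsection{Adding one centre}

\begin{prop}\label{CPT_LOCAL}Every valuation of $X/S$ has a centre on some partial compactification.\end{prop}
\begin{proof}Suppose that $R\subseteq K$ has no centre on $X$. Let $\Spec A\subseteq S$ be a chart containing the image of $\Spec R$, and let $X_0$ be its preimage in $X$. Since $X_0$ is quasi-compact, lemma \ref{VAL_LOCUS} provides a chart $\Spec C\subseteq X_0$ and $c\in C$ with $|c|>1$, such that the lifting locus $\Omega$ is $\Spec R[c]$. The centre $x$ of $R[c]$ lies in $\Spec C$, and $c$ is a unit at $x$. After shrinking the chart, we may assume that $t=c^{-1}\in C$.

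Let $Q\subseteq\sh O_{X,x}$ be the preimage of $R$ under the local homomorphism $\sh O_{X,x}\to R[t^{-1}]$. It contains $t$ and the image of $A$. Moreover, $Q[t^{-1}]=\sh O_{X,x}$, and $t^{-n}\lie m_x\subseteq Q$ for all $n$.

\paragraph{Step I} No $\nu\in\Val(\sh O_{X,x}/Q)$ with $|t|_\nu<1$ has a centre on $X_0$.

Suppose that $\nu$ has a centre in a chart $\Spec C'$. For $m\in\lie m_x$, we have $|m|_\nu\le|t|_\nu^n$ for all $n$. So the localisation of $\nu$ at $t$ is centred at $x$, and by unicity $x\in\Spec C'$.

Suppose that $b\in C'$ satisfies $|b^nt|_R\ge1$ for some $n\ge1$. Then $|b|_R>1$, so $b$ is a unit at $x$, and $(b^nt)^{-1}\in Q$. This gives $|b^nt|_\nu\ge1$, contradicting $|b|_\nu\le1$ and $|t|_\nu<1$. By (\ref{adjacent}), $C'$ therefore maps into $R_{\lie q_t}$. But then $\lie q_t\in\Omega=D(t)$, which is absurd.

\paragraph{Step II} Let $F\subseteq\Val(C/A)$ be the set of valuations that have a centre on $X_0$ and satisfy $|t|<1$. It is closed by lemma \ref{VAL_OPEN}. For each $g\in C$ that is a unit at $x$, and each finite subset $E\subseteq C[g^{-1}]$ that maps into $Q$, consider the closed set
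\[ Z(g,E)=\{|g|\ne0,\ |e|\le1\text{ for all }e\in E\}\subseteq\Val(C/A). \]
These sets form a cofiltered family with intersection $\Val(\sh O_{X,x}/Q)$. By step I and compactness, one of them is disjoint from $F$.

Enlarge this $E$ so that it contains $t$ and, for $L$ large, the products of $t^L$ with a finite set of generators of $C[g^{-1}]$ over $A$. Let $B\subseteq C[g^{-1}]$ be the $A$-subalgebra generated by $E$. Then $B[t^{-1}]=C[g^{-1}]$, and $B$ maps into $R$.

\paragraph{Step III} Glue $\Spec B$ to $X$ along $\Spec C[g^{-1}]$. The result $Y$ is quasi-separated and of finite type, $X$ is Cartier in it, and $R$ has a centre on it.

It remains to check unicity. Since $X$ and $\Spec B$ both have it, we need only consider a valuation with one centre in each. Its generic point lies in $\Spec C[g^{-1}]$, it belongs to $Z(g,E)$, and its centre on $X$ lies in $X_0$. As it is not in $F$, it has $|t|=1$. Its centre in $\Spec B$ therefore lies in $D(t)\subseteq X$, and the two centres coincide.\end{proof}

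\subsection{Glueing}

\begin{prop}\label{CPT_GLUE}Let $Y_1,Y_2$ be separated $S$-schemes of finite type with a common quasi-compact open subscheme $U$. There is a separated $S$-scheme $Y$ of finite type, containing $U$ as a Cartier open subset, with an open cover $Y=Y_1'\cup Y_2'$ such that:
\begin{enumerate}
\item $Y_i'$ is obtained from $Y_i$ by two $U$-admissible blow-ups;
\item a valuation of $U/S$ has centres on both $Y_1$ and $Y_2$ if and only if it has a centre on $Y_1'\cap Y_2'$.
\end{enumerate}\end{prop}
\begin{proof}Apply theorem \ref{EXT_THM} to the open immersion $U\subseteq Y_1$ and the morphism $U\to Y_2$. We obtain an ideal $J_1$, a quasi-compact open set $V_1\subseteq(Y_1)_{J_1}$, and a morphism $\varphi_1:V_1\to Y_2$. A valuation of $U/S$ has a centre on $V_1$ if and only if it has centres on both $Y_1$ and $Y_2$. Define $J_2$, $V_2$, and $\varphi_2$ symmetrically.

Let $V_1'$ be the blow-up of $V_1$ along $\varphi_1^{-1}J_2$, and $V_2'$ that of $V_2$ along $\varphi_2^{-1}J_1$. Then $\varphi_1$ lifts to $V_1'\to(Y_2)_{J_2}$. By lemma \ref{VAL_DENSE}, every point of $V_1'$ is the centre of a valuation of $U/S$, and so this lift takes values in $V_2$. By lemma \ref{VAL_RIGID}, its composite with $\varphi_2$ is the projection to $Y_1$, along which $J_1$ becomes invertible. We therefore get a further lift $V_1'\to V_2'$. By symmetry there is also a morphism $V_2'\to V_1'$, and lemma \ref{VAL_RIGID} shows that the two are inverse.

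Use lemma \ref{EXT_IDEALS} to extend $\varphi_1^{-1}J_2$ to $(Y_1)_{J_1}$, and let $Y_1'\supseteq V_1'$ be the blow-up. Define $Y_2'$ likewise, and let $Y$ be obtained by glueing along $V_1'\cong V_2'$. Then $Y$ is quasi-separated and of finite type, $U$ is Cartier in it, and i) and ii) hold.

If a valuation of $U/S$ has centres on both $Y_1'$ and $Y_2'$, then it has one on their intersection. By unicity for each $Y_i'$, all three coincide. So $Y$ has unicity by lemma \ref{VAL_REFINED}.\end{proof}

If $Y_1$ and $Y_2$ are both proper, then $Y_1'=Y_2'$ by ii) and lemma \ref{VAL_DENSE}. In particular:

\begin{cor}[Chow lemma]Let $X/S$ be quasi-separated and of finite type, and suppose that it satisfies the valuative criterion. Let $U\subseteq X$ be a quasi-compact open subset that is also open in a projective $S$-scheme $P$. Then some scheme is obtained from each of $X$ and $P$ by two $U$-admissible blow-ups.\end{cor}

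\subsection{The compactification theorem}

\begin{thm}\label{CPT_NAGATA}Let $S$ be a qcqs $\F_1$-scheme. An $S$-scheme $X$ of finite type is separated if and only if it is an open subscheme of a proper $S$-scheme $\bar X$.

One can choose $\bar X$ so that $X$ is Cartier in it. In that case, if $X$ is integral, then so is $\bar X$; and if the diagonal of $X/S$ is an affine embedding, then so is that of $\bar X/S$.\end{thm}
\begin{proof}An open subscheme of a proper $S$-scheme is quasi-separated and has unicity, so is separated. Conversely, let $X$ be separated. Choose a finite atlas of $S$, and for each of its charts $\Spec A$, a finite atlas of the preimage in $X$ by charts $\Spec C$. Up to change of field, every valuation of $X/S$ lies in one of the finitely many compact spaces $\Val(C/A)$.

By lemma \ref{VAL_OPEN}, the valuations with a centre on a given partial compactification form an open subset of each of these spaces. By proposition \ref{CPT_LOCAL}, such subsets cover, and so finitely many partial compactifications suffice. Repeated use of proposition \ref{CPT_GLUE} merges them into a single one, $\bar X$, on which every valuation of $X/S$ has a centre. It satisfies the valuative criterion by lemma \ref{VAL_REFINED}, and is proper by theorem \ref{EXT_CRITERIA}.

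For a chart $W$ of $\bar X$, the restriction $\sh O(W)\to\sh O(W\cap X)$ is injective. This proves the statement about integrality.

Finally, suppose that the diagonal of $X/S$ is an affine embedding. Let $W,W'$ be charts of $\bar X$ over the same chart $\Spec A$ of $S$, in which $X$ is $D(t)$ and $D(t')$ respectively. By hypothesis, $X\cap W\cap W'=\Spec E$ for a quotient $E$ of $\sh O(W)[t^{-1}]\otimes_A\sh O(W')[t'^{-1}]$. Let $C$ be the image of $\sh O(W)\otimes_A\sh O(W')$ in $E$. Then $\Spec E=D(tt')$ is Cartier in $\Spec C$, so by lemma \ref{VAL_RIGID} the two morphisms $\Spec C\to\bar X$ agree. Thus $\Spec C\subseteq W\cap W'$ as subobjects of $W\times_AW'$. The opposite inclusion holds because functions on $W\cap W'$ are locally determined by their restrictions to $X$. Hence $W\cap W'\to W\times_AW'$ is an affine embedding.\end{proof}

The last statement shows that the theorem also holds for the stricter notion of separatedness used in \cite{CHWW}.

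\begin{remark}Let $S=\Spec A$, and let $A\to k$ be a homomorphism to the multiplicative monoid of a ring. By corollary \ref{EXT_PROPER} and base change, $X\otimes_Ak$ is open in the proper $k$-scheme $\bar X\otimes_Ak$. So a separated scheme of finite type defined by monomials has a compactification defined by monomials. This applies, for instance, over valuation rings of any rank. I make no claim that $\bar X$ can be taken normal: already in rank one, normalisation can destroy finite type \cite{Fri}.\end{remark}

\begin{thebibliography}{CHWW15}

\bibitem[ALPT18]{ALPT} K.~Adiprasito, G.~Liu, I.~Pak, and M.~Temkin. Log smoothness and polystability over valuation rings. arXiv:1806.09168.

\bibitem[BM21]{BM} B.~Bhatt and A.~Mathew. The arc-topology. \emph{Duke Math. J.} 170, 2021.

\bibitem[CHWW15]{CHWW} G.~Corti\~nas, C.~Haesemeyer, M.~E.~Walker, and C.~Weibel. Toric varieties, monoid schemes and cdh descent. \emph{J. Reine Angew. Math.} 698:1--54, 2015.

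\bibitem[Con07]{Con} B.~Conrad. Deligne's notes on Nagata compactifications. \emph{J. Ramanujan Math. Soc.} 22, 2007.

\bibitem[EI06]{EI} G.~Ewald and M.-N.~Ishida. Completion of real fans and Zariski--Riemann spaces. \emph{Tohoku Math. J.} 58:189--218, 2006.

\bibitem[FK13]{FK} K.~Fujiwara and F.~Kato. Foundations of rigid geometry I. arXiv:1308.4734.

\bibitem[Fri19]{Fri} N.~Friedenberg. Normal completions of toric varieties over rank one valuation rings and completions of $\Gamma$-admissible fans. arXiv:1908.00064.

\bibitem[LR23]{LR} O.~Lorscheid and S.~Ray. The topological shadow of $\F_1$-geometry: congruence spaces. arXiv:2305.12801.

\bibitem[Mac15]{Mac} A.~W.~Macpherson. Affine manifolds are rigid analytic spaces in characteristic one, I: Toric formal geometry. arXiv:1505.07022.

\bibitem[Nag62]{Nag} M.~Nagata. Imbedding of an abstract variety in a complete variety. \emph{J. Math. Kyoto Univ.} 2, 1962.

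\bibitem[Ogu18]{Ogus} A.~Ogus. \emph{Lectures on logarithmic algebraic geometry}. Cambridge University Press, 2018.

\bibitem[RG71]{RG} M.~Raynaud and L.~Gruson. Crit\`eres de platitude et de projectivit\'e. \emph{Invent. Math.} 13:1--89, 1971.

\bibitem[Sot16]{Soto} A.~Soto. Nagata's compactification theorem for normal toric varieties over a valuation ring of rank one. arXiv:1608.02815.

\bibitem[Sum74]{Sum} H.~Sumihiro. Equivariant completion. \emph{J. Math. Kyoto Univ.} 14:1--28, 1974.

\bibitem[Tem11]{Tem} M.~Temkin. Relative Riemann--Zariski spaces. \emph{Israel J. Math.} 185:1--42, 2011.

\end{thebibliography}

\end{document}
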